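\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eb{{\mathbf e}}
\def\Jc{{\mathcal J}}
\def\Gc{{\mathcal G}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[Gr\"obner bases of twinned order polytopes]{Multichains and Gr\"obner bases of twinned order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hibi and Matsuda proved that, for two finite posets with a common linear
extension, an explicit set of quadratic binomials is a reverse lexicographic
Gr\"obner basis of the toric ideal of the twinned order polytope.
We give a short proof which uses nothing beyond the division algorithm.
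The factors of a standard monomial form a single multichain in
$\{-1,0,1\}^{d}$. Two different multichains with the same length and sum must
cross, and the crossing exhibits a forbidden quadratic factor.
We also show that, without a common linear extension, the toric ideal need not
be generated by quadrics. This disproves a conjecture of Hibi and Matsuda.
\end{abstract}
\maketitle

\section*{Introduction}
In \cite{HM}, Hibi and Matsuda attached to a pair of finite posets its twinned
order polytope and, assuming a common linear extension, found a quadratic
Gr\"obner basis of its toric ideal. The case of two equal posets had been
treated in \cite{HMOS}. Analogues were later obtained for an order polytope
paired with a chain polytope (\cite{HMT}) and for double order polytopes
(\cite{CFS}). The purpose of this note is to give a simpler proof of the
theorem of \cite{HM}.

Throughout, $P$ and $Q$ are posets on the set $[d]=\{1,\ldots,d\}$, with order
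relations $<_{P}$ and $<_{Q}$. A {\em poset ideal} is a downward closed subset,
possibly empty, and $\Jc(P)$ and $\Jc(Q)$ are the sets of poset ideals of $P$
and of $Q$. A {\em common linear extension} is a listing of $[d]$ in which $i$
precedes $j$ whenever $i<_{P}j$ or $i<_{Q}j$.

The $i$th coordinate of $a\in\RR^{d}$ is written $a(i)$, and $a\geq b$ means
that $a(i)\geq b(i)$ for all $i$. Let $\rho(I)\in\{0,1\}^{d}$ be the indicator
vector of $I\subset[d]$. The order polytope $\Oc(P)$ of \cite{Stanley} is the
convex hull of the vectors $\rho(I)$ with $I\in\Jc(P)$.
The {\em twinned order polytope} $\Delta(P,-Q)$ is the convex hull of
\[
\Omega=\{\,\rho(I) : I\in\Jc(P)\,\}\cup\{\,-\rho(J) : J\in\Jc(Q)\,\}
\subset\{-1,0,1\}^{d}.
\]

Section $1$ records the one consequence of a common linear extension that the
proof needs (Lemma \ref{maximal}). Section $2$ contains the theorem of Hibi and
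Matsuda with its new proof (Theorem \ref{main}), a comparison with earlier
work, and the application to Gorenstein Fano polytopes (Corollary \ref{Fano}).
Section $3$ shows what fails in the absence of a common linear extension.
No result of \cite{HM} is assumed.

\section{Common linear extensions}
If $P$ and $Q$ have a common linear extension, then we may relabel $[d]$ so that
\begin{equation}
\label{natural}
i<j \quad\text{whenever}\quad i<_{P}j \ \text{ or }\ i<_{Q}j.
\end{equation}

\begin{Lemma}
\label{maximal}
Assume \eqref{natural}. Let $a,b\in\Omega$ and $k\in[d]$ satisfy $b(k)=0$ and
$a(j)=b(j)$ for all $j>k$.
\begin{enumerate}
\item[{\rm (a)}]
If $a(k)=1$, then $a=\rho(I)$, where $I\in\Jc(P)$ and $k$ is
$<_{P}$-maximal in $I$.
\item[{\rm (b)}]
If $a(k)=-1$, then $a=-\rho(J)$, where $J\in\Jc(Q)$ and $k$ is
$<_{Q}$-maximal in $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $a(k)=1$, then $a=\rho(I)$ with $k\in I\in\Jc(P)$. Suppose that
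$k<_{P}j\in I$. Then $j>k$, so $b(j)=a(j)=1$. Thus $b$ is the indicator vector
of a poset ideal of $P$ which contains $j$ but not $k$, and this is impossible.
For (b), exchange $P$ and $Q$ and change all signs.
\end{proof}

\begin{Remark}
\label{interior}
A common linear extension exists exactly when the origin is an interior point
of $\Delta(P,-Q)$, so either condition may serve as the hypothesis of Theorem
\ref{main}. This is \cite[Lemma 1.1]{HM}. The proof of the theorem does not use
it, but we recall the argument. Under \eqref{natural}, the set $\Omega$ contains
the $\ZZ$-basis $\rho([1]),\ldots,\rho([d])$ of $\ZZ^{d}$ together with its
negatives, so the origin is interior. Conversely, an interior origin yields a
vector
\[
c=\sum_{I\in\Jc(P)}\lambda_{I}\rho(I)=\sum_{J\in\Jc(Q)}\mu_{J}\rho(J)
\]
with all coefficients positive. Then $c(i)>c(j)$ if $i<_{P}j$ or $i<_{Q}j$, and
it suffices to list $[d]$ by decreasing values of $c$.
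\end{Remark}

\section{Quadratic Gr\"obner bases}
Fix a field $K$, and let $S$ be the polynomial ring over $K$ with one variable
for each point of $\Omega$. The variable of $\rho(I)$ is called $x_{I}$, that
of $-\rho(J)$ is called $y_{J}$, and that of the origin is
$z=x_{\emptyset}=y_{\emptyset}$. The {\em toric ideal} $I_{\Omega}$ is the
kernel of the homomorphism
\[
\pi : S\to K[t_{1}^{\pm1},\ldots,t_{d}^{\pm1},s]
\]
which sends the variable of $a\in\Omega$ to $t_{1}^{a(1)}\cdots t_{d}^{a(d)}s$.

Take any reverse lexicographic order $<$ on $S$ such that $x_{I'}<x_{I}$ for
$I'\subsetneq I$ and $y_{J'}<y_{J}$ for $J'\subsetneq J$. In particular $z$ is
the smallest variable. Let $\Gc\subset I_{\Omega}$ consist of the binomials
\begin{enumerate}
\item[(i)]
$x_{I}x_{I'}-x_{I\cap I'}x_{I\cup I'}$, where $I,I'\in\Jc(P)$ are incomparable;
\item[(ii)]
$y_{J}y_{J'}-y_{J\cap J'}y_{J\cup J'}$, where $J,J'\in\Jc(Q)$ are incomparable;
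\item[(iii)]
$x_{I}y_{J}-x_{I\setminus\{k\}}y_{J\setminus\{k\}}$, where $k$ is
$<_{P}$-maximal in $I\in\Jc(P)$ and $<_{Q}$-maximal in $J\in\Jc(Q)$.
\end{enumerate}
In each of them the monomial written first is the initial one, because the
smallest variable involved occurs only in the other monomial.

\begin{Theorem}[{Hibi--Matsuda \cite[Theorem 2.1]{HM}}]
\label{main}
Whenever $P$ and $Q$ have a common linear extension, the set $\Gc$ is a
Gr\"obner basis of $I_{\Omega}$ for the order $<$.
\end{Theorem}

\begin{proof}
We may assume \eqref{natural}. Call a monomial {\em standard} if no initial
monomial of an element of $\Gc$ divides it. It is enough to show that $\pi$ is
injective on standard monomials. Indeed, the remainder of any
$f\in I_{\Omega}$ on division by $\Gc$ is a linear combination of standard
monomials lying in $\ker\pi$, and it must then be zero.

Suppose that $u\neq v$ are standard and $\pi(u)=\pi(v)$. The exponent of $s$
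shows that they have the same degree $n$. By (i) and (ii), and because
$\rho(I)\geq{\bf 0}\geq-\rho(J)$ for all $I$ and $J$, the points of $\Omega$
corresponding to the $n$ factors of $u$, and to those of $v$, can be listed as
multichains
\[
a_{1}\geq\cdots\geq a_{n}
\qquad\text{and}\qquad
b_{1}\geq\cdots\geq b_{n}.
\]
Let $k$ be the largest index such that $a_{r}(k)\neq b_{r}(k)$ for some $r$.
Since $\sum_{r}a_{r}=\sum_{r}b_{r}$, there are $\ell$ and $m$ with
$a_{\ell}(k)>b_{\ell}(k)$ and $a_{m}(k)<b_{m}(k)$. Exchanging $u$ and $v$ if
necessary, we may assume that $\ell<m$. Then
\begin{equation}
\label{cross}
1\geq a_{\ell}(k)>b_{\ell}(k)\geq b_{m}(k)>a_{m}(k)\geq-1,
\end{equation}
so the four integers in the middle are $1,0,0,-1$. Lemma \ref{maximal},
applied to $(a_{\ell},b_{\ell})$ and to $(a_{m},b_{m})$, gives
$a_{\ell}=\rho(I)$ and $a_{m}=-\rho(J)$ with $k$ maximal in both $I$ and $J$.
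Hence $u$ is divisible by the initial monomial $x_{I}y_{J}$ of a binomial
(iii), a contradiction.
\end{proof}

Several ingredients of this proof come from earlier work. The reduction to
standard monomials is well known (\cite[(0.1)]{OH}) and is also the first step
in \cite{HM}, as is in essence the case in \cite{HMOS}. Looking at the last
coordinate in which two monomials disagree is an idea of \cite{HM}. Standard
monomials are described by multichains in \cite{Hibi}, and arranging factors in
a canonical order is the principle behind the sorted monomials of
\cite[Chapter 14]{Sturmfels}.

The simplification comes from placing {\em all} factors, including the copies
of $z$, in one multichain, and comparing $u$ with $v$ position by position.
The proofs in \cite{HM} and \cite{HMOS} keep the $x$-part and the $y$-part of
each monomial separate, and compare the exponents of the $t_{i}$ in the images
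of the four parts. The two offending factors must then be recovered from these
totals by a counting argument. In \cite{HM} this follows a reduction to coprime
monomials, an appeal to the theorem of \cite{Hibi} when one kind of variable is
absent, and a distinction of cases. All of these steps are replaced here by
\eqref{cross}, which locates both factors at once and supplies the points
$b_{\ell}$ and $b_{m}$ that certify the maximality of $k$.

We finish the section with the geometric consequence drawn in \cite{HM}.
A lattice polytope $\Pc\subset\RR^{d}$ is {\em normal} if, for all $N\geq 1$,
every lattice point of $N\Pc$ is a sum of $N$ lattice points of $\Pc$. It is
{\em Gorenstein Fano} if the origin is its only interior lattice point and its
dual is again a lattice polytope.

\begin{Corollary}[{\cite[Corollary 2.2]{HM}}]
\label{Fano}
For posets $P$ and $Q$ with a common linear extension, $\Delta(P,-Q)$ is normal
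and Gorenstein Fano.
\end{Corollary}

\begin{proof}
By \cite[Lemma 1.1]{HMOS}, a lattice polytope $\Pc\subset\RR^{d}$ with the origin
in its interior is normal and Gorenstein Fano provided that
\begin{itemize}
\item
the vectors $(a,1)$ with $a\in\Pc\cap\ZZ^{d}$ generate $\ZZ^{d+1}$, and
\item
their toric ideal has a squarefree initial ideal for a reverse lexicographic
order whose smallest variable is that of the origin.
\end{itemize}
A point of $\Delta(P,-Q)$ has the form $\lambda p-(1-\lambda)q$ with
$p\in\Oc(P)$, $q\in\Oc(Q)$ and $0\leq\lambda\leq1$. If it is a nonzero lattice
point, then some coordinate is $\pm1$, which forces $\lambda\in\{0,1\}$.
Hence $\Delta(P,-Q)\cap\ZZ^{d}=\Omega$. The hypotheses now follow from Remark
\ref{interior} and Theorem \ref{main}.
\end{proof}

\section{Examples}
In the two examples below, $P$ and $Q$ have no common linear extension.
We abbreviate $x_{\{1,2\}}$ to $x_{12}$, and so on.

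\begin{Example}
Let $d=2$ with $1<_{P}2$ and $2<_{Q}1$. The monomials $x_{12}y_{12}$ and $z^{2}$
are both standard and have the same image, so $\Gc$ is not a Gr\"obner basis.
Their multichains still satisfy \eqref{cross} with $k=2$. What fails is Lemma
\ref{maximal}\,(b), since $2$ is not $<_{Q}$-maximal in $\{1,2\}$.
\end{Example}

Hibi and Matsuda conjectured that $I_{\Omega}$ is generated by quadratic
binomials for all $P$ and $Q$ (\cite[Conjecture 3.2]{HM}). The next example
shows that this is false. We are not aware of an earlier counterexample.

\begin{Example}
Let $d=5$ and let $P$ be the chain $1<_{P}2<_{P}3<_{P}4<_{P}5$. Let $Q$ consist
of the chain $2<_{Q}5<_{Q}1$ and the isolated elements $3$ and $4$. The monomials
\[
u=x_{12}\,x_{12345}\,y_{1235}
\qquad\text{and}\qquad
v=x_{1234}\,y_{3}\,z
\]
both have the image $t_{1}t_{2}t_{4}s^{3}$. The degree two part of $I_{\Omega}$
is spanned by differences of monomials with equal images. Hence, if
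$I_{\Omega}$ were generated by quadrics, some quadratic divisor of $u$ would
share its image with another monomial. The three quadratic divisors of $u$
correspond to the vectors
\[
\alpha=(2,2,1,1,1),\qquad \beta=(0,0,-1,0,-1),\qquad \gamma=(0,0,0,1,0).
\]
We check that each is a sum of two points of $\Omega$ in only one way, up to
order.

For $\alpha$, both summands have first coordinate $1$. They are therefore
indicator vectors of initial segments of $[5]$, which must be $\{1,2\}$ and
$[5]$.

The support of a sum of two nonnegative points of $\Omega$ lies in $\Jc(P)$, and
that of a sum of two nonpositive points lies in $\Jc(Q)$. Since
$\{3,5\}\notin\Jc(Q)$ and $\{4\}\notin\Jc(P)$, every decomposition of $\beta$ or
$\gamma$ has the form $\rho(I)-\rho(J)$ with $I\in\Jc(P)$ and $J\in\Jc(Q)$.
\begin{itemize}
\item
For $\beta$ we have $J=I\sqcup\{3,5\}$. From $5\in J$ we get $2\in J$, so
$2\in I$. As $3\notin I$, this gives $I=\{1,2\}$ and $J=\{1,2,3,5\}$.
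\item
For $\gamma$ we have $I=J\sqcup\{4\}$. From $4\in I$ we get in turn $1\in I$,
$1\in J$, $5\in J$ and $5\in I$. This gives $I=[5]$ and $J=\{1,2,3,5\}$.
\end{itemize}
Thus $u-v$ is a minimal generator of $I_{\Omega}$ of degree three.
\end{Example}

\end{document}
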